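\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{The Number of Cuts of the $k$th Smallest Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many cuts of a weighted undirected graph can share
the $k$th smallest cut value. A connected graph on $n\ge 200k$
vertices has at most $\binom{n}{2k}$ such cuts, and for $k\ge2$ only
the cycle with equal edge weights attains this bound. The result
extends the $\binom n2$ bound of Dinitz, Karzanov and Lomonosov from
minimum cuts to every $k$, and replaces a polynomial bound of Vazirani
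and Yannakakis by the exact answer. The restriction on $n$ is necessary
up to its constant. The proof packs spanning forests whose number of
components depends on the spacing of the smaller cut values. For fixed
$k\ge2$, we also list all cuts having one of the $k$ smallest values
in $O(n^{2k}\log^2 n)$ expected time.
\end{abstract}

\section{Introduction}

A connected undirected graph has exponentially many cuts, but few of
them can be small. Dinitz, Karzanov and Lomonosov~\cite{DKL} showed
that an $n$-vertex graph has at most $\binom n2$ minimum cuts. Their
theorem has been extended in two directions. One counts the cuts whose
value is within a given factor of the minimum, and here the correct
order of growth is known. The other, begun by Vazirani and
Yannakakis~\cite{VY} in 1992, counts the cuts having the second smallest
value, the third smallest, and so on. Here a polynomial bound has been
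known, but not the correct exponent.

We settle the second problem. For every $k$, once $n$ exceeds a
constant multiple of $k$, no graph has more cuts of the $k$th smallest
value than the cycle does.

\subsection{The Problem}

All our graphs are undirected and connected, with positive real edge
weights $w_e$. Parallel edges are merged by adding their weights. A
{\em cut} is an unordered partition of the vertex set $V$ into two
nonempty sides, and its {\em value} is the weight of the edges joining
the sides. Let
\[
\lambda_1<\lambda_2<\lambda_3<\cdots
\]
be the distinct cut values, with $\lambda_j=\infty$ if there are fewer
than $j$ of them. A cut has {\em rank} $k$ if its value is
$\lambda_k$. We ask for the largest possible number of cuts of rank
$k$ in an $n$-vertex graph.

A {\em uniform cycle} is a cycle whose edges all have the same weight.
Its cuts correspond to the nonempty edge sets of even size, so it has
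exactly $\binom n{2k}$ cuts of rank $k$.

\subsection{Past Work}

Vazirani and Yannakakis~\cite{VY} proved that the number of cuts of
rank $k$ is polynomial for each fixed $k$, with the bound
$O(n^{3k-1})$.\footnote{We quote this exponent from memory, having had
access only to the abstract of~\cite{VY}. None of our proofs depends
on it.} We know of no later improvement. They also showed how to list
cuts in order of value with polynomial delay. Yeh, Wang and
Su~\cite{YWS} reduced the delay to $O(n|E|\log(n^2/|E|))$.

Much more is known about cuts of value at most $\alpha\lambda_1$.
Random contraction shows that there are $O(n^{2\alpha})$ of
them~\cite{KS}, and Karger~\cite{Karger} obtained
$O(n^{\lfloor2\alpha\rfloor})$ by packing spanning trees. Tree
packings were applied to multiway cuts by Thorup~\cite{Thorup} and by
Chekuri, Quanrud and Xu~\cite{CQX}. Gupta, Harris, Lee and
Li~\cite{GHLL} found the right exponent for minimum multiway cuts, and
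Cong and Xu~\cite{CX} recently did so for near-minimum ones, including
those defined by a strict inequality.

Bounds in terms of $\alpha$ do not answer our question, because the
ratio $\lambda_k/\lambda_1$ is unbounded. Attaching one very light
pendant edge to a graph makes even $\lambda_2/\lambda_1$ as large as
we please.

\subsection{Our Results}

Let $k\ge2$ and $n\ge200k$. We prove the following for every
$n$-vertex graph.
\begin{itemize}
\item There are at most $\binom n{2k}$ cuts of rank $k$, with equality
  only for the uniform cycle (Theorem~\ref{thm:main}). Summing over
  ranks, and using~\cite{DKL} for rank one, there are at most
  $\binom n2+\binom n4+\cdots+\binom n{2k}$ cuts of rank at most $k$.
\item If $\lambda_k>k\lambda_1$, there are at most
  $262\binom n{2k-2}$ cuts of rank at most $k$
  (Theorem~\ref{thm:cheap}). Thus a large ratio $\lambda_k/\lambda_1$
  actually lowers the exponent.
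\item For fixed $k$, a Monte Carlo algorithm lists all cuts of rank at
  most $k$ in $O(n^{2k}\log^2n)$ expected time
  (Theorem~\ref{thm:list}). This is within a $\log^2n$ factor of the
  worst-case number of cuts.
\end{itemize}
In the first two results $k$ may grow with $n$. The first would be
false without a linear lower bound on $n$. For $2k<n<3k$, the
unweighted complete graph has $\binom nk>\binom n{2k}$ cuts of
rank~$k$.

\subsection{Our Methods}

Fix $k\ge2$ for the rest of the paper. We scale the weights so that
$\lambda_k=2k$, as it is in the unweighted cycle. The following weaker
property is the one we use.

\begin{definition}
A graph is {\em normal} if $\lambda_k\ge2k$, that is, if fewer than
$k$ distinct cut values lie below $2k$. A cut is {\em small} if its
value is at most $2k$.
\end{definition}

Merging vertices removes some cuts and leaves the values of the others
unchanged. It therefore decreases no $\lambda_j$, and it preserves
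normality.

In Section~\ref{sec:values} we show that a normal graph cannot contain
many disjoint vertex sets of cut value below $2$, since their unions
would produce too many distinct values. With few exceptions, then, the
parts of any partition look as they would in a graph of minimum
cut~$2$. The exceptions may prevent a good packing of spanning trees,
but in Section~\ref{sec:packing} we show that they still permit a good
packing of forests with few components. Karger's double counting
argument~\cite{Karger}, applied to these forests, gives the bound
$O(n^{2k})$.

For the exact bound we distinguish two cases. When $\lambda_1<2$
(Section~\ref{sec:cheap}), the minimum cut uses up one of the available
values. This forces most parts to have value well above $2$ and allows
a larger packing. When $\lambda_1\ge2$ (Section~\ref{sec:exact}), a
tree packing gives a bound only slightly above $\binom n{2k}$. We
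remove the remaining error by showing that every normal graph in this
case, other than a uniform cycle, has excess total weight, so that its
cuts survive contraction unusually well. Section~\ref{sec:list} gives
the algorithm.

\section{Cut Values and Partitions}
\label{sec:values}

For $S\subseteq V$, let $\partial S$ be the set of edges with exactly
one end in $S$. We call their total weight $d(S)$ the {\em value} of
$S$. The {\em degree} of a vertex $v$ is $d(\{v\})$. For disjoint sets
$X$ and $Y$, let $w(X,Y)$ be the weight of the edges joining them. For
a partition $\cP$ of $V$, let
$w(\cP)=\frac12\sum_{P\in\cP}d(P)$ be the weight of the edges between
different parts.

\begin{definition}
A sequence $P_1,\dots,P_j$ of disjoint vertex sets is {\em rising} if
\[
0<d(P_1)<d(P_1\cup P_2)<\cdots<d(P_1\cup\cdots\cup P_j).
\]
\end{definition}

A rising sequence exhibits $j$ distinct cut values, so
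\begin{equation}
\lambda_j\le d(P_1\cup\cdots\cup P_j)\le d(P_1)+\cdots+d(P_j).
\label{eq:rising}
\end{equation}

Our first lemma supplies long rising sequences. It is a weighted form
of a vertex ordering result from the study of majority processes, due
to Khoshkhah, Soltani and Zaker~\cite{KSZ}.

\begin{lemma}
\label{lem:two}
Let $\cP$ be a partition of $V$, and let $\cL$ be a proper subset of
$\cP$. The members of $\cL$ can be arranged into two rising sequences,
either of which may be empty.
\end{lemma}
\begin{proof}
Merge each part to a vertex. Take a spanning tree of the resulting
graph and root it at a part outside $\cL$. We place the members of
$\cL$ one at a time, deepest first, so that the parent of a part is
still unplaced when we reach that part.

Let $A$ and $B$ be the unions of the two sequences built so far, and
let $P$ be the next part. Then
\[
\bigl[d(A\cup P)-d(A)\bigr]+\bigl[d(B\cup P)-d(B)\bigr]
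=2\bigl[d(P)-w(P,A)-w(P,B)\bigr].
\]
The right side is positive, because $P$ has an edge to its parent.
Hence $P$ can be appended to at least one of the sequences.
\end{proof}

In particular, every graph with at least $2k$ vertices has
$\lambda_k<\infty$, so the scaling described in the introduction is
possible.

\begin{corollary}
\label{cor:light}
In a normal graph, a partition with at least $2k$ parts has at most
$2k-2$ parts of value below $2$.
\end{corollary}
\begin{proof}
Any $2k-1$ such parts would contain a rising sequence of length $k$.
By~\eqref{eq:rising}, this would give $\lambda_k<2k$.
\end{proof}

The second lemma says that when there are many disjoint sets of
moderate value, the cut values must climb to $2k$ in short steps.

\begin{lemma}
\label{lem:steps}
Suppose a normal graph contains $4k$ disjoint vertex sets with values
in the interval $[2,\sigma]$. Then
\[
\lambda_j\ge 2k-(k-j)\sigma\qquad(1\le j\le k).
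\]
\end{lemma}
\begin{proof}
Suppose $\lambda_i<2k$, and let $A$ have value $\lambda_i$. An edge
lies in $\partial P$ for at most two of the $4k$ given sets $P$.
Therefore the weights of the edge sets $\partial A\cap\partial P$ sum
to at most $2d(A)<4k$, and for some $P$ this weight $x$ is less than
$1$. The symmetric difference of $A$ and this $P$ has value
\[
d(A\mathbin{\triangle}P)=d(A)+d(P)-2x\in(\lambda_i,\lambda_i+\sigma].
\]
Thus $\lambda_{i+1}\le\lambda_i+\sigma$. It follows that
$\min(\lambda_{i+1},2k)\le\min(\lambda_i,2k)+\sigma$ for every $i$.
Apply this for $i=j,\dots,k-1$ and use $\lambda_k\ge2k$.
\end{proof}

\section{Counting with Forest Packings}
\label{sec:packing}

We now turn lower bounds on partitions into upper bounds on the number
of small cuts. The packing we need is the fractional form of the
theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}, with forests
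in place of trees. We include the standard proof.

\begin{lemma}
\label{lem:pack}
Let $\beta>0$, let $1\le s\le n$ be an integer, and suppose that
\begin{equation}
w(\cP)\ge\beta(|\cP|-s)\qquad\text{for every partition $\cP$ of $V$.}
\label{eq:partition}
\end{equation}
Then there is a random spanning forest $F$ with exactly $s$ components
such that $\Pr[e\in F]\le w_e/\beta$ for every edge $e$.
\end{lemma}
\begin{proof}
If not, the separating hyperplane theorem gives lengths $\ell_e\ge0$
under which every spanning forest with $s$ components is longer than
$\sum_e\ell_ew_e/\beta$. Let $F$ consist of the first $n-s$ edges
chosen by Kruskal's algorithm. For $x\ge0$, let $\cP_x$ be the
partition into components of the edges of length at most $x$. Exactly
$\max(|\cP_x|-s,0)$ edges of $F$ are longer than $x$, and every edge
between parts of $\cP_x$ is longer than $x$. So the length of $F$ is
\[
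\int_0^\infty\max(|\cP_x|-s,0)\,dx
\le\frac1\beta\int_0^\infty w(\cP_x)\,dx
\le\frac1\beta\sum_e\ell_ew_e,
\]
a contradiction.
\end{proof}

The next lemma is Karger's weighted double
count~\cite[Section~3]{Karger}, carried over from trees to forests.

\begin{lemma}
\label{lem:count}
Assume the hypotheses of Lemma~\ref{lem:pack}. Put $\mu=2k/\beta$ and
let $r\ge\mu$ be an integer. The number of small cuts is at most
\[
\frac{2^{s-1}}{r+1-\mu}\sum_{i=0}^r(r+1-i)\binom{n-s}{i}.
\]
\end{lemma}
\begin{proof}
Choose $F$ as in Lemma~\ref{lem:pack}. If a cut is crossed by $i$ edges
of $F$, give it the score $\max(r+1-i,0)$. A small cut is crossed by at
most $\mu$ edges in expectation, so its expected score is at least
$r+1-\mu$.

Now fix $F$. The set of its edges crossing a cut determines how each
component of $F$ is divided, up to exchanging the two sides within that
component. So each set of forest edges arises from at most $2^{s-1}$
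cuts, and the scores of all cuts sum to at most
$2^{s-1}\sum_{i=0}^r(r+1-i)\binom{n-s}i$. Taking expectations gives the
bound.
\end{proof}

This is already enough to determine the exponent.

\begin{corollary}
\label{cor:weak}
For fixed $k$, a graph has $O(n^{2k})$ cuts of rank at most $k$.
\end{corollary}
\begin{proof}
We may assume $n\ge2k$ and $\lambda_k=2k$. By
Corollary~\ref{cor:light}, condition~\eqref{eq:partition} holds with
$\beta=1$ and $s=2k-1$. Apply Lemma~\ref{lem:count} with $r=2k$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:two} also shows that $w(\cP)\ge\lambda_k$ for every
partition into $2k$ parts. Given this fact, Corollary~\ref{cor:weak}
can alternatively be deduced from the multiway cut bounds
of~\cite{GHLL,CX}. Both routes lose a large factor depending on $k$,
which we remove in the next two sections.
\end{remark}

\section{Graphs with a Cheap Cut}
\label{sec:cheap}

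In this section we treat the graphs whose minimum cut falls below $2$
after scaling.

\begin{theorem}
\label{thm:cheap}
If $n\ge200k$ and $\lambda_k>k\lambda_1$, then there are at most
$262\binom n{2k-2}$ cuts of rank at most $k$. This is less than
$\binom n{2k}$.
\end{theorem}

Each extra forest component doubles the bound of
Lemma~\ref{lem:count}. The following lemma shows that the number of
components we need is proportional to the number $g$ of crossing edges
that we save.

\begin{lemma}
\label{lem:cheap}
In a normal graph with $\lambda_1<2$, there are real numbers
$\beta>0$ and $2\le g<2k$ such that $2k/\beta=2k-g$ and
\[
w(\cP)\ge\beta(|\cP|-3g)\qquad\text{for every partition $\cP$.}
\]
\end{lemma}
\begin{proof}
Define
\[
\tau=\max\left\{\frac{2k}{k-1},\;
  \max_{1\le j<k}\frac{2k-\lambda_j}{k-j}\right\}.
\]
Then $\tau>2$, and
\begin{equation}
j\tau-\lambda_j\le k(\tau-2)\qquad(1\le j<k).
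\label{eq:tau}
\end{equation}
Put $\beta=\tau/2$ and $g=2k(\tau-2)/\tau$. Then $2k/\beta=2k-g$, and
$2\le g<2k$ because $\tau\ge2k/(k-1)$.

The claimed inequality is trivial for the partition with one part, so
let $\cP$ have at least two. Call a part $P$ {\em light} if $d(P)<2$
and {\em medium} if $2\le d(P)<\tau$. The {\em shortfall} of a light or
medium part is $\tau-d(P)$. We show that the shortfalls sum to at most
$6k(\tau-2)$.

First consider a nonempty rising sequence of light parts.
By~\eqref{eq:rising} and normality, its length $j$ is less than $k$.
By~\eqref{eq:rising} and~\eqref{eq:tau}, its total shortfall is at most
$j\tau-\lambda_j\le k(\tau-2)$.

Next we claim that there are fewer than $4k$ medium parts. Suppose
otherwise, and let $\sigma<\tau$ be the largest value of a medium part.
Lemma~\ref{lem:steps} gives $\sigma\ge(2k-\lambda_j)/(k-j)$ for every
$j<k$. Moreover, a medium part has value greater than $\lambda_1$, so
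$\sigma\ge\lambda_2$. Lemma~\ref{lem:steps} with $j=2$ now gives
$\sigma\ge2k-(k-2)\sigma$, that is, $\sigma\ge2k/(k-1)$. Together these
inequalities say that $\sigma\ge\tau$, a contradiction.

If some part is not light, Lemma~\ref{lem:two} arranges the light parts
into two rising sequences. Their shortfall is at most $2k(\tau-2)$, and
that of the medium parts is at most $4k(\tau-2)$. If all parts are
light, we set one aside as a rising sequence of its own and obtain a
total of at most $3k(\tau-2)$. In either case
\[
w(\cP)=\frac12\sum_{P\in\cP}d(P)
\ge\frac12\bigl(\tau|\cP|-6k(\tau-2)\bigr)=\beta(|\cP|-3g).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheap}]
Scale so that $\lambda_k=2k$. Then $\lambda_1<2$, and the cuts of rank
at most $k$ are the small ones. Take $\beta$ and $g$ from
Lemma~\ref{lem:cheap}, and let $h=\lfloor g\rfloor\ge2$. We apply
Lemma~\ref{lem:count} with $s=3h+3\le6k$ and $r=2k-h\ge\mu$.

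Put $\rho=2k/(n-2k)\le1/99$, so that
$\binom n{i-1}\le\rho\binom ni$ for $1\le i\le2k$. The number of small
cuts is at most
\[
2^{3h+2}\binom n{2k-h}\sum_{j\ge0}(j+1)\rho^j
\le\frac{256\,(8\rho)^{h-2}}{(1-\rho)^2}\binom n{2k-2}
\le262\binom n{2k-2}.
\]
Finally, $262\binom n{2k-2}\le262\rho^2\binom n{2k}<\binom n{2k}$.
\end{proof}

\section{The Exact Bound}
\label{sec:exact}

We can now prove our main result. From here on we write $t=2k$.

\begin{theorem}
\label{thm:main}
Let $k\ge2$ and $n\ge200k$. An $n$-vertex graph has at most
$\binom n{2k}$ cuts of rank $k$, with equality if and only if it is a
uniform cycle.
\end{theorem}

By Theorem~\ref{thm:cheap}, it remains to treat normal graphs with
$\lambda_1\ge2$. We will contract edges, so we use $m$ for the current
number of vertices.

\subsection{A nearly exact bound}

For graphs with $\lambda_1\ge2$ and fixed $t$, Karger~\cite{Karger}
bounds the number of small cuts by $\binom mt(1+O(1/m))$. We need a
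second-order error term, which comes from packing slightly more weight.

\begin{lemma}
\label{lem:near}
A graph with $m>2t$ vertices and $\lambda_1\ge2$ has at most
$\binom mt(1-\rho^2)^{-3}$ small cuts, where $\rho=t/(m-t)$.
\end{lemma}
\begin{proof}
A partition into $p\ge2$ parts has
$w(\cP)\ge p\ge\frac m{m-1}(p-1)$. So Lemma~\ref{lem:count} applies
with $s=1$, $\beta=m/(m-1)$ and $r=t$. Here $r+1-\mu=(m+t)/m$.

The sum in that lemma is the coefficient of $x^t$ in
\[
\frac{(1+x)^{m-1}}{(1-x)^2}=\frac{(1+x)^{m+1}}{(1-x^2)^2},
\]
so it equals
\[
\sum_{j=0}^{k}(j+1)\binom{m+1}{t-2j}\le\binom{m+1}t(1-\rho^2)^{-2}.
\]
It remains to note that
\[
\frac m{m+t}\binom{m+1}t
=\binom mt\,\frac{m(m+1)}{m(m+1)-t(t-1)}
\le\binom mt(1-\rho^2)^{-1}.
\qedhere
\]
\end{proof}

\subsection{Excess weight}

A graph with $\lambda_1\ge2$ has total weight at least $m$. Many graphs
come close to this bound, but among normal graphs only cycles do.

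\begin{lemma}
\label{lem:excess}
A normal graph with $m\ge5k$ vertices and $\lambda_1\ge2$ either is a
uniform cycle or has total weight at least $m+\frac14$.
\end{lemma}
\begin{proof}
Suppose the total weight is less than $m+\frac14$. We first show that
all degrees are equal. The numbers $d(\{v\})-2$ are nonnegative and sum
to less than $\frac12$. So every degree is below $\frac52$, and at
least $4k$ vertices have degree at most $2+1/k$. By
Lemma~\ref{lem:steps},
\[
\lambda_2\ge2k-(k-2)(2+1/k)>3.
\]
Every degree is a cut value, so every degree equals $\lambda_1$. Write
$\lambda=\lambda_1=2+\epsilon$, where $0\le\epsilon<1/(2m)$. A second
use of Lemma~\ref{lem:steps}, now with $\sigma=\lambda$, gives
\begin{equation}
\lambda_j\ge j\lambda-k\epsilon\qquad(1\le j\le k).
\label{eq:lower}
\end{equation}

Let $w[A]$ be the weight of the edges with both ends in $A$. We claim
that no set $A$ of $j\le k$ vertices satisfies
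\begin{equation}
k\epsilon/2<w[A]<\lambda/2.
\label{eq:forbidden}
\end{equation}
Indeed, the vertices of such a set form a rising sequence in any order,
since each raises the value by at least $\lambda-2w[A]>0$. Hence
$\lambda_j\le d(A)=j\lambda-2w[A]<j\lambda-k\epsilon$,
contradicting~\eqref{eq:lower}.

Every edge $uv$ has weight at most $\lambda/2$, because
$d(\{u,v\})\ge\lambda$. Call an edge {\em full} if its weight is
exactly $\lambda/2$, and {\em partial} otherwise. A vertex incident to
a partial edge is incident to at most one full edge.

Suppose some vertex $u$ is incident to a partial edge. The partial
edges at $u$ then weigh at least $\lambda/2\ge1$ in total. Let $Y$ be
the set of their other endpoints. The full edges within $Y$ form a
matching. From each matched pair, discard a vertex whose edge to $u$
is no heavier than its partner's. The remaining vertices are joined to
$u$ by weight at least $\frac12$. Among them keep the $k-1$ with the
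heaviest edges to $u$, or all of them if there are fewer. Together with
$u$ they form a set $A_0$ of at most $k$ vertices that spans no full
edge and has
\[
w[A_0]\ge\frac{k-1}{2m}\ge\frac k{4m}>\frac{k\epsilon}2.
\]

Let $A$ be a minimal subset of $A_0$ with $w[A]>k\epsilon/2$. If
$|A|=2$, then $A$ spans a single partial edge, so $w[A]<\lambda/2$. If
$|A|\ge3$, each edge within $A$ lies within exactly $|A|-2$ of the sets
$A-v$. Minimality then gives
\[
w[A]\le\frac{|A|}{|A|-2}\cdot\frac{k\epsilon}2
\le\frac{3k\epsilon}2<1\le\frac\lambda2.
\]
In both cases $A$ satisfies~\eqref{eq:forbidden}, which is impossible.

Thus all edges are full. Every vertex is then incident to exactly two
edges, and since the graph is connected it is a uniform cycle.
\end{proof}

\subsection{Contraction}

We finish by using the excess weight in the random contraction argument
of Karger and Stein~\cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
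A uniform cycle attains the bound. Let $G$ be any other graph, scaled
so that $\lambda_k=t$. By Theorem~\ref{thm:cheap} we may assume
$\lambda_1\ge2$. For a graph $H$ with $m$ vertices, let $a(H)$ be its
number of cuts of value exactly $t$, divided by $\binom mt$. We must
show that $a(G)<1$.

Let $H$ be obtained from $G$ by contractions, with $m\ge5k$ vertices.
It is normal and has minimum cut at least $2$. Suppose it is not a
uniform cycle, and choose one of its edges with probability
proportional to weight. By Lemma~\ref{lem:excess}, this edge crosses a
given cut of value $t$ with probability at most $t/(m+\frac14)$. The
cuts that it does not cross are exactly the cuts of the contracted
graph. Since $\binom{m-1}t=\frac{m-t}m\binom mt$, some edge $e$
satisfies
\begin{align}
a(H/e)&\ge\frac{m+\frac14-t}{m+\frac14}\cdot\frac m{m-t}\,a(H)
 \notag\\
&=\left(1+\frac{t/4}{(m+\frac14)(m-t)}\right)a(H)
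\ge\left(1+\frac t{4n^2}\right)a(H).
\label{eq:gain}
\end{align}

Starting from $G$, contract such edges until we reach a uniform cycle
or have made $20t$ contractions. Let $H$ be the final graph and $m$ its
number of vertices. Since $n\ge100t$, we have $m\ge80t$.

Suppose $H$ is a uniform cycle. Its edges weigh at least $1$, so its
cuts of value $t$, if there are any, all consist of the same number
$i\le t$ of edges. There are at most $\binom mi\le\binom mt$ of them,
and $a(H)\le1$. At least one contraction was made,
so~\eqref{eq:gain} gives $a(G)<1$.

Otherwise $m=n-20t$. By~\eqref{eq:gain} and Bernoulli's inequality,
\[
a(H)\ge(1+5t^2/n^2)\,a(G).
\]
On the other hand, Lemma~\ref{lem:near} applies to $H$ with
$\rho=t/(n-21t)\le t/(0.79n)\le1/79$, and gives
\[
a(H)\le(1-\rho^2)^{-3}\le1+3.01\rho^2<1+5t^2/n^2.
\]
Again $a(G)<1$.
\end{proof}

\section{Listing the Cuts}
\label{sec:list}

Combined with the algorithm of~\cite{YWS}, Corollary~\ref{cor:weak}
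lets us list the cuts of rank at most $k$ deterministically in
$O(n^{2k+1}|E|\log n)$ time for fixed $k$. Randomization removes nearly
all of the overhead per cut. We assume that arithmetic on weights takes
unit time.

\begin{theorem}
\label{thm:list}
For fixed $k\ge2$, all cuts of rank at most $k$ can be listed with high
probability in $O(n^{2k}\log^2n)$ expected time. Each cut is reported
with its value and with a pointer from which its sides can be recovered
in $O(n)$ time.
\end{theorem}

We use recursive contraction~\cite{KS} in the randomly branching form
of Fox, Panigrahi and Zhang~\cite{FPZ} and Karger and
Williamson~\cite{KW}. The only new ingredient is the survival
probability supplied by Corollary~\ref{cor:light}.

\begin{proof}
Consider the following procedure on an $m$-vertex graph. If $m\le3t$,
it reports all cuts. Otherwise it contracts an edge chosen with
probability proportional to weight and recurses. With probability
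$q_m=t/(m-2t)$, it also does the same, independently, on a copy of the
graph.

With adjacency matrices, choosing and contracting an edge takes $O(m)$
time~\cite{KS} and copying takes $O(m^2)$. A call therefore takes
$O(m)$ expected time. The expected number of calls on $m$-vertex graphs
is
\[
\prod_{i=m+1}^n(1+q_i)=\binom{n-t}t\Big/\binom{m-t}t=O((n/m)^t).
\]
Since $t\ge4$, one run takes $O(n^t)$ expected time.

The procedure is unaffected by scaling, so in the analysis we may take
$\lambda_k=t$. By Corollary~\ref{cor:light}, every $m$-vertex graph
that we contract has total weight at least $m-t$. A small cut thus
survives the contraction with probability at least
$1-t/(m-t)=1/(1+q_m)$. Define $p_{3t}=1$ and
\[
p_m=p_{m-1}-\frac{q_m\,p_{m-1}^2}{(1+q_m)^2}.
\]
We claim that a call on $m$ vertices reports any given small cut of its
graph with probability at least $p_m$. By induction, each of its
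branches does so with some probability $y\ge p_{m-1}/(1+q_m)$. The call
succeeds with probability $(1+q_m)y-q_my^2$, which is increasing in $y$
on $[0,1]$, and the claim follows. As $q_m/(1+q_m)^2\le\frac14$, we
have $1/p_m\le1/p_{m-1}+2q_m$. Hence $1/p_n=O(\log n)$, and
$O(\log^2n)$ runs report all $O(n^t)$ small cuts with high probability.

We keep the reported cuts that have the $k$ smallest values seen. Each
is stored as a leaf of a recursion tree together with a subset of that
leaf's vertices. Undoing the recorded contractions recovers its sides.
To remove duplicates, give each original vertex a random
$O(\log n)$-bit label, and give each merged vertex the exclusive-or of
its labels. With high probability, a cut is identified by the
exclusive-or over its side that avoids a fixed vertex. These keys can
be radix sorted within the time bound.
\end{proof}

\section{Conclusion}

We have shown that the cycle has the most cuts of rank $k$ whenever
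$n\ge200k$, and that these cuts can be listed in time close to their
worst-case number. Three questions remain.
\begin{itemize}
\item What is the smallest constant that can replace $200$? We have not
  optimized it, and complete graphs show only that it is at least $3$.
\item Is the number of cuts of rank {\em at most} $k$ bounded by
  $\binom n2+\binom n4+\cdots+\binom n{2k}$ for every $n$? Complete
  graphs do not violate this bound, but our proof covers only
  $n\ge200k$.
\item Can the running time of Theorem~\ref{thm:list} be achieved
  deterministically?
\end{itemize}

\begin{thebibliography}{GHLL22}

\bibitem[CQX20]{CQX}
C.~Chekuri, K.~Quanrud and C.~Xu.
LP relaxation and tree packing for minimum $k$-cut.
{\em SIAM J. Discrete Math.}, 2020. arXiv:1808.05765.

\bibitem[CX26]{CX}
Y.~Cong and C.~Xu.
Sharp bounds on the number of small cuts.
arXiv:2609.10255, 2026.

\bibitem[DKL76]{DKL}
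E.~A. Dinitz, A.~V. Karzanov and M.~V. Lomonosov.
On the structure of a family of minimal weighted cuts in a graph.
In {\em Studies in Discrete Optimization}, pages 290--306. Nauka, 1976.

\bibitem[FPZ19]{FPZ}
K.~Fox, D.~Panigrahi and F.~Zhang.
Minimum cut and minimum $k$-cut in hypergraphs via branching
contractions. In {\em Proc. SODA}, 2019.

\bibitem[GHLL22]{GHLL}
A.~Gupta, D.~G. Harris, E.~Lee and J.~Li.
Optimal bounds for the $k$-cut problem.
{\em J. ACM}, 2022. arXiv:2005.08301.

\bibitem[Kar00]{Karger}
D.~R. Karger.
Minimum cuts in near-linear time.
{\em J. ACM}, 2000. arXiv:cs/9812007.

\bibitem[KS96]{KS}
D.~R. Karger and C.~Stein.
A new approach to the minimum cut problem.
{\em J. ACM}, 1996.

\bibitem[KSZ12]{KSZ}
K.~Khoshkhah, H.~Soltani and M.~Zaker.
On dynamic monopolies of graphs: the average and strict majority
thresholds. arXiv:1202.1146, 2012.

\bibitem[KW21]{KW}
D.~R. Karger and D.~P. Williamson.
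Recursive random contraction revisited.
In {\em Proc. SOSA}, 2021.

\bibitem[NW61]{NW}
C.~St.~J.~A. Nash-Williams.
Edge-disjoint spanning trees of finite graphs.
{\em J. London Math. Soc.}, 1961.

\bibitem[Tho08]{Thorup}
M.~Thorup.
Minimum $k$-way cuts via deterministic greedy tree packing.
In {\em Proc. STOC}, 2008.

\bibitem[Tut61]{Tutte}
W.~T. Tutte.
On the problem of decomposing a graph into $n$ connected factors.
{\em J. London Math. Soc.}, 1961.

\bibitem[VY92]{VY}
V.~V. Vazirani and M.~Yannakakis.
Suboptimal cuts: their enumeration, weight and number.
In {\em Proc. ICALP}, 1992.

\bibitem[YWS10]{YWS}
L.-P. Yeh, B.-F. Wang and H.-H. Su.
Efficient algorithms for the problems of enumerating cuts by
non-decreasing weights. {\em Algorithmica}, 2010.

\end{thebibliography}
\end{document}
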